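\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\wM}{\widetilde{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Constant $Q$-curvature on connected sums]{A short proof of the connected sum theorem for constant $Q$-curvature manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.-J. Lin proved that $M\#N$ carries a metric of constant $Q$-curvature whenever $M$ has a nondegenerate metric of constant $Q$-curvature and the Paneitz operator of $N$ has a positive Green's function. We give a short proof, valid in every dimension $n\geq5$. After flattening both metrics near the gluing points, we replace the equation on $M\#N$ by a system on the closed manifolds $M$ and $N$ whose main linear part is triangular. One contraction in a fixed, unweighted Sobolev space solves this system.
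\end{abstract}
\maketitle

\section{Introduction}\label{intro}
By the solution of the Yamabe problem, each conformal class on a closed manifold of dimension $n\geq3$ contains a metric of constant scalar curvature; see \cite{LP87}. On a connected sum, such metrics can also be assembled from metrics on the summands, as was shown by Joyce \cite{Joy03} and by Mazzeo, Pollack and Uhlenbeck \cite{MPU95}.

The fourth-order counterparts of the conformal Laplacian and the scalar curvature are the Paneitz operator $P_g$ and the $Q$-curvature $Q_g$ \cite{Pan08,Bra87}. For $n\geq5$, Gursky and Malchiodi \cite{GM15} and Hang and Yang \cite{HY16} obtained conformal metrics of constant positive $Q$-curvature under positivity conditions on the scalar curvature and the $Q$-curvature. Gluing does not need such conditions. Lin \cite{Lin15} used it to prove the following theorem for $n\geq6$, and indicated changes of parameters that cover $n=5$.

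\begin{theorem}\label{Thm1}
Let $(M,g_2)$ and $(N,g_1)$ be closed Riemannian manifolds of dimension $n\geq5$, with $Q_{g_2}$ equal to a constant $\nu$. Suppose that
\begin{enumerate}
\item[(i)] $g_2$ is nondegenerate, that is, $L:=P_{g_2}-\frac{n+4}{2}\nu$ is an isomorphism from $W^{4,2}(M)$ to $L^2(M)$;
\item[(ii)] $P_{g_1}$ has a positive Green's function.
\end{enumerate}
Then there is a smooth metric $\tilde g$ on $\wM=M\#N$ with $Q_{\tilde g}\equiv\nu$.
\end{theorem}

Assumption (ii) means that for each $p\in N$ the equation $P_{g_1}G_p=\delta_p$ has a solution which is positive on $N\setminus\{p\}$. It implies $\ker P_{g_1}=0$, because $\zeta(p)=\int_NG_pP_{g_1}\zeta\,dV_{g_1}$ for smooth $\zeta$.

The proof in \cite{Lin15} is the only earlier one that we know. It inverts the linearized operators in weighted H\"older spaces on the two punctured manifolds, by Fredholm theory and indicial roots. It then patches the inverses with logarithmic cut-off functions, to bound the inverse on the degenerating manifold $\wM$. A later construction, for the related problem of attaching Delaunay ends, matches Cauchy data on a small sphere \cite{ACORS}.

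Our proof needs none of these steps. We invert operators only on the closed manifolds $M$ and $N$, in ordinary Sobolev spaces. Since the theorem does not prescribe a conformal class, we are free to make the neck exactly Euclidean, provided that the positivity in (ii) survives. This is the content of the next proposition.

\begin{prop}\label{p1}
Let $(N,g_1)$ satisfy (ii) and let $p\in N$. There is a metric $h$ on $N$, flat near $p$, such that $\ker P_h=0$ and the Green's function of $P_h$ with pole $p$ is positive on $N\setminus\{p\}$.
\end{prop}

With a flat neck, the equation on $\wM$ follows from one equation on $M$ and one on $N$. The influence of $N$ on $M$ is small. The influence of $M$ on $N$ is only bounded, but this is enough, since the system is then triangular up to a small error.

\begin{remark}
Several ingredients are borrowed. Blowing up $N$ by its Green's function and inserting a small copy into $M$ is the geometry of \cite{Lin15}, and of \cite{Joy03} for scalar curvature. Making a metric conformally flat near the gluing point is a device of Kobayashi \cite{Kob87}, used for the Paneitz functional by Raske \cite{Ras08}. Trading one equation for a system coupled through commutators with cut-off functions is the inner--outer gluing scheme of del Pino, Kowalczyk and Wei \cite{dPKW07}. Choosing unweighted $L^\ell$ norms for their behavior under scaling is familiar from \cite[Chapter 7]{DK90}. Our contribution is Proposition \ref{p1} and the way these ideas are combined.
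\end{remark}

Section \ref{pre} lists the standard facts that we use. We estimate the effect of flattening in Section \ref{flat}, prove Proposition \ref{p1} in Section \ref{green}, and build the metric on $\wM$ in Section \ref{app}. In Section \ref{main} we derive the system and solve it.

\section{Gluing Construction}\label{gluing}

\subsection{Background material}\label{pre}
Let $A_g$ be the Schouten tensor and $J_g$ its trace. Then
\begin{align*}
Q_g&=-\Delta_gJ_g-2|A_g|^2+\tfrac n2J_g^2,\\
P_gu&=\Delta_g^2u+\operatorname{div}_g\big((4A_g-(n-2)J_gg)\,du\big)+\tfrac{n-4}{2}Q_gu.
\end{align*}
The operator $P_g$ is elliptic and formally self-adjoint. Its coefficients in a chart are smooth functions of the $g_{ij}$ and their derivatives up to order four, and for the Euclidean metric it is $\Delta^2$. Put
\[
\sigma=\frac{n+4}{n-4},\qquad\lambda=\frac{n-4}{2}\nu,
\]
so that $P_{g_2}1=\lambda$ and $L=P_{g_2}-\sigma\lambda$. For a function $\psi>0$ and a constant $c>0$, conformal covariance reads
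\begin{equation}\label{cov}
P_{c^2\psi^{4/(n-4)}g}\,u=c^{-4}\psi^{-\sigma}P_g(\psi u).
\end{equation}
In particular, if $U>0$ and $P_gU=\lambda U^\sigma$, then $U^{4/(n-4)}g$ has $Q$-curvature $\nu$.

Besides the Sobolev inequalities and interior elliptic regularity, we use two standard consequences of the $L^\ell$ theory of a fourth-order elliptic operator $D$ with smooth coefficients \cite{ADN59}. Here $1<\ell<\infty$. First, on a closed manifold, if $D$ is formally self-adjoint and has trivial kernel, then $D:W^{4,\ell}\to L^\ell$ is an isomorphism. Second, if $\Omega'$ is a compact subset of a bounded domain $\Omega\subset\mathbb R^n$ and $z$ is smooth on $\Omega$, then
\begin{equation}\label{int}
\sup_{\Omega'}|z|\leq C\big(\|z\|_{L^\ell(\Omega)}+\|Dz\|_{L^\infty(\Omega)}\big),
\end{equation}
where $C$ depends on $D$ only through its ellipticity constant and a $C^1$ bound for its coefficients.

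We fix two exponents $1<s<\frac n4<r$ by
\[
\frac nr=3,\qquad\frac ns=n-\frac12.
\]
The gluing is done in $W^{4,r}$, which embeds in $C^{0,1/2}$. The exponent $s$ is used only for Proposition \ref{p1}. We write $B_\rho$ for the coordinate ball of radius $\rho$ about the origin, and fix a smooth function $\chi:\mathbb R^n\to[0,1]$ which equals $1$ on $B_1$ and has compact support in $B_2$. Throughout, $t$ is a small parameter, and constants $C$ do not depend on it.

\subsection{Flattening a metric near a point}\label{flat}
Let $(X,g)$ be a closed $n$-manifold, with normal coordinates $x$ about some point. Set $g^0=g$ and, for $t>0$,
\[
g^t=g+\chi\Big(\frac{x}{3t}\Big)\big(|dx|^2-g\big),\qquad (S_tu)(\xi)=u(t\xi).
\]
The metric $g^t$ is Euclidean on $B_{3t}$ and equals $g$ outside $B_{6t}$. All norms on $X$ are taken with respect to $g$.

\begin{lemma}\label{L1}
For small $t>0$,
\begin{equation}\label{scale}
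\begin{aligned}
\|S_tu\|_{W^{4,r}(B_6)}&\leq C\|u\|_{W^{4,r}(X)},\\
\|S_tu\|_{W^{4,s}(B_6)}&\leq Ct^{4-n/s}\|u\|_{W^{4,s}(X)},
\end{aligned}
\end{equation}
and
\begin{equation}\label{close}
\|(P_{g^t}-P_g)u\|_{L^\ell(X)}\leq Ct\,\|u\|_{W^{4,\ell}(X)}\qquad\text{for }\ell\in\{r,s\}.
\end{equation}
\end{lemma}

\begin{proof}
The norm of $f$ in $W^{4,\ell}(B_6)$ is equivalent to $\|\nabla^4f\|_{L^\ell}+\|f\|_{L^\ell}$, and a change of variables gives $\|\nabla^4S_tu\|_{L^\ell(B_6)}\leq Ct^{4-n/\ell}\|u\|_{W^{4,\ell}}$. For $\ell=r$, the remaining term is at most $C\|u\|_{L^\infty}\leq C\|u\|_{W^{4,r}}$. For $\ell=s$, define $s^*$ by $n/s^*=n/s-4$. The remaining term is then at most
\[
C\|S_tu\|_{L^{s^*}(B_6)}\leq Ct^{-n/s^*}\|u\|_{L^{s^*}}\leq Ct^{4-n/s}\|u\|_{W^{4,s}}.
\]
This proves \eqref{scale}.

In the coordinates $\xi=x/t$, both $t^{-2}g$ and $t^{-2}g^t$ have components $\delta_{ij}+O(t^2)$ in $C^4(B_6)$, because $g_{ij}=\delta_{ij}+O(|x|^2)$. So the coefficients of their Paneitz operators differ by $O(t^2)$ on $B_6$, and the operators agree elsewhere. By \eqref{cov},
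\[
\|(P_{g^t}-P_g)u\|_{L^\ell(X)}\leq Ct^{n/\ell}\,t^{-4}\,t^2\,\|S_tu\|_{W^{4,\ell}(B_6)}.
\]
Inserting \eqref{scale}, we obtain the factor $Ct$ for $\ell=r$ and $Ct^2$ for $\ell=s$.
\end{proof}

\subsection{Green's function of the flattened metric}\label{green}
Let $\kappa=2(n-2)(n-4)|S^{n-1}|$, so that $\Delta^2|y|^{4-n}=\kappa\delta_0$ on $\mathbb R^n$.

\begin{proof}[Proof of Proposition \ref{p1}]
Flatten $g_1$ in normal coordinates $y$ about $p$. Write $P_t$ and $dV_t$ for the Paneitz operator and the volume element of $g_1^t$, where $t\geq0$ is small. Since $P_0:W^{4,s}(N)\to L^s(N)$ is invertible, \eqref{close} shows that $P_t$ is invertible and that $P_t^{-1}\to P_0^{-1}$ in operator norm as $t\to0$.

Let $\Omega=\{\frac12<|\xi|<2\}$. We have $|\partial^k((g_1^t)_{ij}-\delta_{ij})|\leq C_k|y|^{2-k}$ for all $k\geq0$. Hence, in the coordinates $\xi=y/\rho$ with $\rho$ small,
\begin{equation}\label{ann}
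\rho^{-2}g_1^t=|d\xi|^2+O(\rho^2)\quad\text{in every }C^k(\Omega),\text{ uniformly in }t.
\end{equation}
Scaling back, we find that near $p$
\begin{equation}\label{coef}
P_t=\Delta^2+\sum_{|\alpha|\leq4}c_{\alpha,t}\,\partial^\alpha,\qquad|c_{\alpha,t}(y)|\leq C|y|^{|\alpha|-2}.
\end{equation}

Fix a smooth function $\Gamma$ on $N\setminus\{p\}$ which equals $|y|^{4-n}$ near $p$, and let $f_t=P_t\Gamma$ on $N\setminus\{p\}$. By \eqref{coef}, $|f_t|\leq C|y|^{2-n}$ near $p$. Also $f_t=f_0$ outside $B_{6t}$. As $(n-2)s<n$, it follows that $f_t\to f_0$ in $L^s(N)$. For $\zeta\in C^\infty(N)$ we have
\[
\int_N\Gamma\,P_t\zeta\,dV_t=\kappa\zeta(p)+\int_Nf_t\,\zeta\,dV_t.
\]
For $t>0$ this holds because $g_1^t$ is Euclidean near $p$. The case $t=0$ follows by dominated convergence, since \eqref{coef} bounds both integrands by $C|y|^{2-n}$ near $p$. Therefore, with
\[
z_t=P_t^{-1}f_t,\qquad G_t=\Gamma-z_t,
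\]
we have $P_tG_t=\kappa\delta_p$, and $z_t\to z_0$ in $W^{4,s}(N)$. These functions are smooth away from $p$, and $G_0>0$ by (ii). We claim that $G_t>0$ for small $t$.

Near $p$, consider $Z=\rho^{n-4}S_\rho z_t$ on $\Omega$. By \eqref{scale} and \eqref{cov},
\[
\|Z\|_{L^s(\Omega)}\leq C\rho^{n-n/s}=C\rho^{1/2},\qquad
|P_{\rho^{-2}g_1^t}Z|=\rho^n|S_\rho f_t|\leq C\rho^2.
\]
By \eqref{ann}, the estimate \eqref{int} applies with a constant independent of $\rho$ and $t$, and gives $|Z|\leq C\rho^{1/2}$ on $\{|\xi|=1\}$. That is,
\[
\big||y|^{n-4}G_t(y)-1\big|\leq C|y|^{1/2}.
\]
So $G_t>0$ on $B_{\rho_0}\setminus\{p\}$ for some $\rho_0>0$ independent of $t$.

Outside $B_{6t}$ we have $P_0(z_t-z_0)=0$. Since $z_t\to z_0$ in $L^s$, \eqref{int} shows that $G_t\to G_0$ uniformly on the compact set $N\setminus B_{\rho_0}$, where $G_0$ has a positive minimum. This proves the claim, and we take $h=g_1^t$ for one small $t>0$.
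\end{proof}

\subsection{Approximate metric on the connected sum}\label{app}
From now on $h$ is fixed. After multiplying it by a large constant, we may assume that $h=|dy|^2$ on a coordinate ball $\{|y|<4\}$ centered at $p$. Let $G>0$ solve $P_hG=\kappa\delta_p$. Choose a smooth function $\psi>0$ on $N\setminus\{p\}$ with $\psi=|y|^{4-n}$ for $|y|\leq3$, and put
\[
v_0=G-\chi(y)\psi.
\]
Near $p$ the distribution $v_0$ is biharmonic, so $v_0\in C^\infty(N)$. Thus $G/\psi\to1$ at $p$, and there is $m\in(0,1)$ with
\begin{equation}\label{m}
m\leq G/\psi\leq1/m\quad\text{on }N\setminus\{p\}.
\end{equation}

Now flatten $g_2$ in normal coordinates $x$ about a point of $M$, with a new small parameter $t>0$. Set $\varepsilon=t^3$ and
\[
M_t=M\setminus\{|x|\leq\varepsilon/3\},\qquad N_t=N\setminus\{|y|\leq\varepsilon/(3t)\}.
\]
We form $\wM=M_t\cup N_t$ by identifying $\{\varepsilon/3<|x|<3t\}$ with $\{\varepsilon/(3t)<|y|<3\}$ through the inversion
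\[
x=\varepsilon y/|y|^2.
\]
On this annulus $g_2^t=|dx|^2=\varepsilon^2|y|^{-4}|dy|^2$. Hence
\begin{equation}\label{metric}
\hat g=\begin{cases}g_2^t&\text{on }M_t,\\ \varepsilon^2\psi^{4/(n-4)}h&\text{on }N_t\end{cases}
\end{equation}
is a smooth metric on $\wM$. We will find $\tilde g$ in its conformal class.

Define two smooth functions on $\wM$ by
\[
\chi_M=\begin{cases}\chi(y)&\text{on }N_t,\\1&\text{elsewhere,}\end{cases}
\qquad
\chi_N=\begin{cases}\chi(x/t)&\text{on }M_t,\\1&\text{elsewhere.}\end{cases}
\]
They have compact support in $M_t$ and $N_t$ respectively. The sphere $\{|x|=\varepsilon\}=\{|y|=1\}$ divides $\wM$ into the disjoint pieces
\[
M'=M\setminus\{|x|<\varepsilon\},\qquad N'=N\setminus\{|y|\leq1\}.
\]
We have $\chi_M=1$ on $M'$ and $\chi_N=1$ on $N'$. In particular $(1-\chi_M)(1-\chi_N)=0$.

\section{Proof of the main theorem}\label{main}
We look for a conformal factor of the form $\chi_Mu+\chi_Nv/\psi$, where $u$ is defined on all of $M$ and $v$ on all of $N$. Norms on $M$ and $N$ refer to the fixed metrics $g_2$ and $h$.

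\subsection{Analysis of the Paneitz operator on $\wM$}
For $u\in W^{4,r}(M)$ and $v\in W^{4,r}(N)$, define the commutator terms
\[
\mathcal Av=[\Delta_x^2,\chi(x/t)](v/\psi),\qquad\mathcal Bu=[\Delta_y^2,\chi(y)](\psi u),
\]
where functions are transferred by the inversion. They are supported in $\{t\leq|x|\leq2t\}$ and $\{1\leq|y|\leq2\}$ respectively. Extending by zero, we regard $\mathcal Av$ as a function on $M$ and $\mathcal Bu$ as a function on $N$.

\begin{lemma}\label{L2}
On $\wM$ we have
\begin{equation}\label{split}
P_{\hat g}\Big(\chi_Mu+\chi_N\frac v\psi\Big)=\chi_M\big(P_{g_2^t}u+\mathcal Av\big)+\chi_N\,\varepsilon^{-4}\psi^{-\sigma}\big(P_hv+\mathcal Bu\big).
\end{equation}
Moreover,
\begin{equation}\label{AB}
\|\mathcal Av\|_{L^r(M)}\leq Ct\,\|v\|_{W^{4,r}(N)},\qquad\|\mathcal Bu\|_{L^r(N)}\leq C\|u\|_{W^{4,r}(M)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{metric} and \eqref{cov}, $P_{\hat g}f$ equals $P_{g_2^t}f$ on $M_t$ and $\varepsilon^{-4}\psi^{-\sigma}P_h(\psi f)$ on $N_t$. On the overlap both formulas hold, with $P_{g_2^t}=\Delta_x^2$ and $P_h=\Delta_y^2$. Hence
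\begin{align*}
P_{\hat g}(\chi_Mu)&=\chi_MP_{g_2^t}u+\varepsilon^{-4}\psi^{-\sigma}\mathcal Bu,\\
P_{\hat g}(\chi_Nv/\psi)&=\chi_N\,\varepsilon^{-4}\psi^{-\sigma}P_hv+\mathcal Av.
\end{align*}
Since $\chi_M=1$ on the support of $\mathcal Av$ and $\chi_N=1$ on the support of $\mathcal Bu$, the sum of these identities is \eqref{split}.

Both commutator terms are rescalings of the fixed operator
\[
Kf=[\Delta_\xi^2,\chi(\xi)]\big(|\xi|^{4-n}f(\xi/|\xi|^2)\big).
\]
It only involves $f$ on $\{\frac12\leq|\xi|\leq1\}$, so it is bounded from $W^{4,r}(B_6)$ to $L^r(\mathbb R^n)$. Taking $\xi=y$ for $\mathcal B$ and $\xi=x/t$ for $\mathcal A$, we get
\[
\mathcal Bu=K(S_\varepsilon u),\qquad S_t(\mathcal Av)=t^{-4}(\varepsilon/t)^{n-4}K(S_{\varepsilon/t}v).
\]
By \eqref{scale}, $\|\mathcal B\|\leq C$ and $\|\mathcal A\|\leq Ct^{n/r}t^{-4}t^{2(n-4)}=Ct^{2n-9}\leq Ct$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}
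Let
\[
E=W^{4,r}(M)\times W^{4,r}(N),\qquad F=L^r(M)\times L^r(N),
\]
and let $E_t$ be the closed ball of radius $\sqrt t$ about $0$ in $E$. For $(\phi,w)\in E_t$, put
\[
u=1+\phi,\qquad v=v_0+w,\qquad U=\chi_Mu+\chi_Nv/\psi.
\]
Since $v_0/\psi=G/\psi-\chi_M$ on $N_t$ and $\chi_M(1-\chi_N)=1-\chi_N$, we have
\begin{equation}\label{U}
U=\Big(1-\chi_N+\chi_N\frac G\psi\Big)+\chi_M\phi+\chi_N\frac w\psi.
\end{equation}
The bracket is a convex combination of $1$ and $G/\psi$, so it lies in $[m,1/m]$ by \eqref{m}. The rest is linear in $(\phi,w)$ and bounded pointwise by $C\|(\phi,w)\|_E$, because $W^{4,r}\subset L^\infty$ and $1/\psi$ is bounded. So for small $t$, both $U$ and $1+\phi$ take values in $[m/2,2/m]$. Consequently $U^\sigma$ and $(1+\phi)^\sigma$ are bounded Lipschitz maps from $E_t$ to $L^\infty$, uniformly in $t$.

Let $\one_{M'}$ and $\one_{N'}$ denote indicator functions. By \eqref{split}, the equation $P_{\hat g}U=\lambda U^\sigma$ holds on $\wM=M'\sqcup N'$ as soon as
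\begin{equation}\label{system}
\begin{aligned}
P_{g_2^t}u+\mathcal Av&=\lambda\one_{M'}U^\sigma&&\text{on }M,\\
P_hv+\mathcal Bu&=\lambda\varepsilon^4\one_{N'}(\psi U)^\sigma&&\text{on }N,
\end{aligned}
\end{equation}
where the right sides are extended by zero. Away from $p$ we have $P_hG=0$ and $P_h(\chi(y)\psi)=\mathcal B1$, so the smooth function $P_hv_0+\mathcal B1$ vanishes on $N$. Also $P_{g_2}(1+\phi)=L\phi+\lambda(1+\sigma\phi)$. Thus \eqref{system} is equivalent to
\begin{equation}\label{fixed}
\mathcal L(\phi,w):=\big(L\phi,\;P_hw+\mathcal B\phi\big)=(q+e_1,\;e_2),
\end{equation}
where
\begin{align*}
q&=\lambda\big((1+\phi)^\sigma-1-\sigma\phi\big),\\
e_1&=(P_{g_2}-P_{g_2^t})(1+\phi)-\mathcal A(v_0+w)+\lambda\big(\one_{M'}U^\sigma-(1+\phi)^\sigma\big),\\
e_2&=\lambda\varepsilon^4\one_{N'}(\psi U)^\sigma.
\end{align*}

The operators $L$ and $P_h$ do not depend on $t$. They have trivial kernel, by (i) and Proposition \ref{p1}, so they are isomorphisms from $W^{4,r}$ to $L^r$. Hence $\mathcal L:E\to F$ has the inverse
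\[
\mathcal L^{-1}(f_1,f_2)=\big(L^{-1}f_1,\;P_h^{-1}(f_2-\mathcal BL^{-1}f_1)\big),
\]
and $\|\mathcal L^{-1}\|\leq C$ by \eqref{AB}.

We now estimate the right side of \eqref{fixed} as a map from $E_t$ to $F$. Since $\|\phi\|_{L^\infty}\leq C\sqrt t$, Taylor's theorem shows that $q$ has norm at most $Ct$ and Lipschitz constant at most $C\sqrt t$. Each remaining term has both norm and Lipschitz constant at most $Ct$:
\begin{itemize}
\item For the first two terms of $e_1$, this is \eqref{close} and \eqref{AB}.
\item The third term of $e_1$ is uniformly bounded and Lipschitz into $L^\infty$. It vanishes on $M\setminus B_{2t}$, where $U=1+\phi$, and $\operatorname{vol}(B_{2t})^{1/r}\leq Ct^3$.
\item The term $e_2$ carries the factor $\varepsilon^4$, and $\psi$ is bounded on the fixed set $N'$.
\end{itemize}
So the map $(\phi,w)\mapsto\mathcal L^{-1}(q+e_1,e_2)$ sends $E_t$ into the ball of radius $Ct$, with Lipschitz constant at most $C\sqrt t$. For small $t$ it is a contraction of $E_t$. Its fixed point solves \eqref{system} and satisfies $\|(\phi,w)\|_E\leq Ct$.

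The corresponding function $U\in W^{4,r}(\wM)\subset C^{0,1/2}(\wM)$ satisfies $U\geq m/2$ and $P_{\hat g}U=\lambda U^\sigma$. By Schauder regularity $U\in C^{4,1/2}$, and by iteration $U$ is smooth. Therefore $\tilde g=U^{4/(n-4)}\hat g$ is a smooth metric on $M\#N$ with $Q_{\tilde g}\equiv\nu$. \qed

\begin{remark}
The proof also describes the solution. By \eqref{U} and the bound $\|(\phi,w)\|_E\leq Ct$, we have, uniformly,
\begin{align*}
\tilde g&=(1+O(t))\,g_2&&\text{on }M\setminus\{|x|<6t\},\\
\tilde g&=(1+O(t))\,\varepsilon^2G^{4/(n-4)}h&&\text{on }N\setminus\{|y|<t^2\}.
\end{align*}
This is the shape of the metrics in \cite{Lin15}, with the flattened metric $h$ in place of $g_1$. From (ii) we used only that $\ker P_{g_1}=0$ and that the Green's function is positive for one pole $p$.
\end{remark}

\end{document}
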